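\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}

\setenumerate{label=(\roman*)}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvol}{dV}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}

\newcommand{\defn}[1]{{\boldmath\bfseries#1}}
\newcommand{\cg}{\widetilde{g}}
\newcommand{\cu}{\widetilde{u}}
\newcommand{\cv}{\widetilde{v}}
\newcommand{\cD}{\widetilde{D}}
\newcommand{\cR}{\widetilde{R}}
\newcommand{\cnabla}{\widetilde{\nabla}}
\newcommand{\cDelta}{\widetilde{\Delta}}
\newcommand{\cmE}{\widetilde{\mathcal{E}}}
\newcommand{\cmG}{\widetilde{\mathcal{G}}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
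\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\kD}{\mathfrak{D}}
\newcommand{\kS}{\mathfrak{S}}
\newcommand{\kc}{\mathfrak{c}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp range for self-adjoint polydifferential operators]{The sharp range for formally self-adjoint conformally invariant polydifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We prove that the Ovsienko--Redou operator of order $2k$ on $S^n$, $n\geq3$, has a formally self-adjoint curved analogue except when $n$ is even and $k-n/2$ is a positive multiple of three, in which case it has no curved analogue.
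 We prove the corresponding dichotomy in every rank.
 We also show that formal self-adjointness descends from the ambient space, and we count the formally self-adjoint operators on $S^n$ when $n>2k$.
 This confirms one expectation of Case and Cieslak and disproves another.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A conformally invariant operator on the sphere need not extend to general conformal manifolds.
For powers of the Laplacian the situation is completely understood.
Graham, Jenne, Mason, and Sparling~\cite{GJMS} constructed a curved analogue of $\Delta^k$ when the dimension $n$ is odd or $k\leq n/2$, and Graham and Zworski~\cite{GZ} proved that it is formally self-adjoint.
Graham~\cite{Graham}, for $(n,k)=(4,3)$, and Gover and Hirachi~\cite{GH}, in general, showed that there is no curved analogue in the remaining cases with $n\geq4$.

Formally self-adjoint operators with several arguments arise from variational problems in a conformal class~\cite{CLY1,Case}.
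Such an operator of rank $r$ and homogeneity $-2k$ is a map
\begin{equation}
 \label{eqn:weight}
 D\colon\mE[w]^{\otimes(r-1)}\to\mE[-n-w],\qquad w=\frac{2k-n}{r},
\end{equation}
between conformal densities for which $\int u_1D(u_2\otimes\dotsm\otimes u_r)$ is symmetric.
Denote by $\mS_{r,k}$ the space of these operators on $S^n$.
The space $\mS_{3,k}$ is spanned by the \defn{Ovsienko--Redou operator}~\cite{OR,Clerc}, which in a Euclidean chart is
\begin{equation}
 \label{eqn:or}
 \begin{split}
  D_{2k}(u\otimes v)&=\sum_{\alpha_1+\alpha_2+\alpha_3=k}a_\alpha\Delta^{\alpha_1}\bigl((\Delta^{\alpha_2}u)(\Delta^{\alpha_3}v)\bigr),\\
  a_\alpha&=\frac{k!}{\alpha_1!\alpha_2!\alpha_3!}\frac{\Gamma(m-\alpha_1)\Gamma(m-\alpha_2)\Gamma(m-\alpha_3)}{\Gamma(m-k)\Gamma(m)^2},\qquad m=\frac{n+4k}{6}.
 \end{split}
\end{equation}
Case, Lin, and Yuan~\cite{CLY1,CLY2} obtained a curved analogue by replacing $\Delta$ with the Laplacian of the Fefferman--Graham ambient space.
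Case and Yan~\cite{CY} proved that it is formally self-adjoint, and Chern and Yan~\cite{ChY} gave a second proof.
In rank four, Case and Cieslak~\cite{CC} constructed a family of curved operators whose formal self-adjointness they left open.
When $n$ is even, all of these results require $k\leq n/2$.

In view of the linear theory, one might expect that this restriction is necessary.
It is not.
Our first result gives the exact range.

\begin{theorem}
 \label{thm:or}
 Let $n\geq3$ and $k\in\bN$.
 The Ovsienko--Redou operator $D_{2k}$ has a formally self-adjoint curved analogue on $n$-manifolds unless
 \begin{equation*}
  n\text{ is even}\quad\text{and}\quad k\in\Bigl\{\frac n2+3,\frac n2+6,\frac n2+9,\dotsc\Bigr\}.
 \end{equation*}
 In these cases it has no curved analogue, formally self-adjoint or otherwise.
\end{theorem}

For example, in dimension four there are curved analogues of $D_6$, $D_8$, and $D_{12}$, but not of $D_{10}$.
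\Cref{thm:or} and the linear theory are the cases $r=3$ and $r=2$ of a single dichotomy.

\begin{theorem}
 \label{thm:all-ranks}
 Let $n\geq3$, $r\geq2$, and $k\in\bN$, and set $w:=(2k-n)/r$.
 \begin{enumerate}
  \item If $n$ is odd or $w$ is not a positive integer, then every element of $\mS_{r,k}$ has a formally self-adjoint curved analogue.
  \item If $n$ is even and $w$ is a positive integer, then some element of $\mS_{r,k}$ has no curved analogue.
 \end{enumerate}
\end{theorem}

In case (ii) with $r\geq4$, we do not determine precisely which elements have curved analogues; see \cref{rk:codimension}.

The operators in \cref{thm:all-ranks} are made formally self-adjoint by averaging.
Our next result shows that no averaging is needed for the operators of~\cite{CY,CC}.
Here $\cmE[w]$ is the space of ambient functions of homogeneity $w$, and $Q$ is the canonical defining function of the metric cone; see \cref{sec:bg}.

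\begin{theorem}
 \label{thm:descent}
 Let $\cD$ be a natural polydifferential operator of rank $r\geq2$ and homogeneity $-2k$ which is formally self-adjoint on a straight and normal ambient space for $(M^n,g)$.
 Set $w:=(2k-n)/r$ and suppose that
 \begin{equation}
  \label{eqn:commutator}
  \cD(Q\cv\otimes\cu_3\otimes\dotsm\otimes\cu_r)=Q\cD(\cv\otimes\cu_3\otimes\dotsm\otimes\cu_r)
 \end{equation}
 for all $\cv\in\cmE[w-2]$ and $\cu_3,\dotsc,\cu_r\in\cmE[w]$.
 Then the operator induced by $\cD$ on $\mE[w]^{\otimes(r-1)}$ is formally self-adjoint.
\end{theorem}

Both families of Case and Yan have symmetric coefficients and satisfy~\eqref{eqn:commutator} by~\cite[proofs of Lemma~2.4 and Corollary~2.6]{CY}.
Thus \cref{thm:descent} contains both main theorems of~\cite{CY}.
Its hypotheses are verified for the tridifferential operators of Case and Cieslak in~\cite[Theorem~1.2 and Section~3]{CC}, so these are formally self-adjoint, as expected there.

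Our last result counts the operators to which \cref{thm:all-ranks} applies when $n>2k$.
Let $W_r$ be the space of symmetric $r\times r$ matrices with zero diagonal and equal row sums.
The symmetric group $\kS_r$ acts on it by permuting indices.

\begin{theorem}
 \label{thm:count}
 Let $r\geq3$, $k\in\bN$, and $n>2k$.
 Then $\dim\mS_{r,k}=\dim(\Sym^kW_r)^{\kS_r}$.
 In particular, $\dim\mS_{4,k}$ is the number of partitions of $k$ into at most three parts.
\end{theorem}

Case and Cieslak~\cite[Section~1]{CC} expected that $\dim\mS_{4,k}=k$.
The number in \cref{thm:count} is the integer nearest to $k+(k-3)^2/12$, so this holds if and only if $k\leq5$.

We use two constructions to prove existence.
When $n$ is odd or $k\leq n/2$, the ambient exponential map identifies the metric cone near any point with the flat null cone, and we transplant the flat operator.
This is in the spirit of the jet isomorphism theorem~\cite[Chapter~8]{FG}; unlike harmonic extension (cf.\ \cite{Alexakis}), it works at every weight.
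When $n$ is even and $w$ is not an integer, we use the tractor $D$-operator.
That step is an instance of the curved translation principle of Eastwood and Rice~\cite{ER}, which Kroeske~\cite{Kroeske} applied to bilinear pairings away from exceptional weights.

The main idea for nonexistence is to differentiate a hypothetical curved analogue with respect to the metric.
This gives a conformally invariant stress tensor.
When $w\in\bN$, the space $\mE[w]$ on the sphere has a finite-dimensional invariant subspace.
We use it to turn the stress tensor into an invariant \emph{linear} operator from vector fields to symmetric two-tensors.
Every such operator is zero, whereas diffeomorphism invariance forces ours to be nonzero.
For $r=2$ this gives a short proof of the Gover--Hirachi theorem; the link between that theorem and stress tensors is known in physics~\cite{SVZ}.

The remaining sections are arranged as follows.

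In \cref{sec:bg} we fix notation and recall the facts about ambient spaces and the sphere that we need.

In \cref{sec:descent} we prove \cref{thm:descent}.

In \cref{sec:existence} we construct curved analogues, allowing unequal weights.

In \cref{sec:obstruction} we find the obstruction and deduce \cref{thm:or,thm:all-ranks}.

In \cref{sec:count} we prove \cref{thm:count}.

\section{Ambient spaces and polydifferential operators}
\label{sec:bg}

Throughout, $n\geq3$, $\bN=\{1,2,\dotsc\}$, and $\Delta=\nabla^i\nabla_i$.

\subsection{Ambient spaces}
Let $(M^n,\kc)$ be a Riemannian conformal manifold.
Its metric cone $\mG\subset S^2T^\ast M$ carries dilations $\delta_\lambda(x,g_x)=(x,\lambda^2g_x)$.
The space $\mE[w]$ of \defn{conformal densities} of weight $w$ consists of the smooth functions $u$ on $\mG$ with $\delta_\lambda^\ast u=\lambda^wu$.
A metric $g\in\kc$ identifies $(t,x)\in\bR_+\times M$ with $(x,t^2g_x)\in\mG$, and $\mE[w]$ with $C^\infty(M)$.

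Given a family $g_\rho$ of metrics with $g_0=g$, consider the metric
\begin{equation}
 \label{eqn:normal}
 \cg=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho
\end{equation}
on a dilation-invariant neighborhood $\cmG$ of $\mG=\{\rho=0\}$ in $\mG\times\bR$.
Set $T:=t\partial_t$ and $Q:=\cg(T,T)=2\rho t^2$, and let $\cmE[w]$ be the space of smooth functions on $\cmG$ with $T\cu=w\cu$.
Since $\cg(T,\cdot)=\frac12dQ$ and $\mL_T\cg=2\cg$, we have $\cnabla T=\Id$ for every family $g_\rho$.
We call $(\cmG,\cg)$ a \defn{straight and normal ambient space} if $\cg$ is formally Ricci flat in the sense of Fefferman and Graham.
We need the following facts~\cite[Chapters~2 and~3]{FG}, in which $g^{(a)}:=\partial_\rho^ag_\rho|_{\rho=0}$.
\begin{enumerate}[label=(A\arabic*)]
 \item Every $g$ has a straight and normal ambient space.
 If $n$ is odd, then every $g^{(a)}$ is a uniquely determined natural tensor of $g$.
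 If $n$ is even, then this is true of $g^{(a)}$, $a<n/2$, and of $\tr_gg^{(n/2)}$.
 If $g$ is flat, then one can take $g_\rho=g$.
 \item Given such a space for $g$ and another metric $\widehat g\in\kc$, there is a diffeomorphism between neighborhoods of $\mG$ which commutes with dilations, is the identity on $\mG$, and pulls $\cg$ back to a straight and normal ambient metric for $\widehat g$.
\end{enumerate}

\subsection{Conformally invariant polydifferential operators}
A \defn{natural polydifferential operator} of \defn{rank} $j+1$ assigns to each metric $g$ a linear map $D^g\colon C^\infty(M)^{\otimes j}\to C^\infty(M)$, given by a universal linear combination of complete contractions of covariant derivatives of the arguments and the curvature.
It has \defn{homogeneity} $-2k$ if $D^{c^2g}=c^{-2k}D^g$ for constants $c>0$.
It is a \defn{conformally invariant} operator
\begin{equation}
 \label{eqn:type}
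 \mE[w_1]\otimes\dotsm\otimes\mE[w_j]\to\mE[w'],\qquad w'=w_1+\dotsb+w_j-2k,
\end{equation}
if $D^{e^{2\Upsilon}g}(e^{w_1\Upsilon}u_1\otimes\dotsm\otimes e^{w_j\Upsilon}u_j)=e^{w'\Upsilon}D^g(u_1\otimes\dotsm\otimes u_j)$ for all smooth $\Upsilon$.
An operator of rank $r$ is \defn{formally self-adjoint} if its \defn{Dirichlet form}
\begin{equation*}
 \kD^g(u_1\otimes\dotsm\otimes u_r):=\int_Mu_1D^g(u_2\otimes\dotsm\otimes u_r)\dvol_g
\end{equation*}
is symmetric on compactly supported functions.
An operator of type~\eqref{eqn:weight} is conformally invariant if and only if its Dirichlet form is.

Let $V=\bR^{n+1,1}$, with quadratic form $2y^0y^\infty+\sum(y^i)^2$, and let $\mC\subset V$ be the half of the null cone containing $z_0:=(1,0,0)$.
Let $G\subset O(V)$ be the subgroup preserving $\mC$, and let $P\subset G$ be the stabilizer of the ray through $z_0$.
Then $\mC$ is the metric cone of $S^n=G/P$, and $V$ is an ambient space for it.
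A \defn{flat operator} is a $G$-equivariant polydifferential operator $D_0$ of type~\eqref{eqn:type} on $S^n$.
Thus $\mS_{r,k}$ is the space of formally self-adjoint flat operators of type~\eqref{eqn:weight}.
A \defn{curved analogue} of $D_0$ is a natural conformally invariant operator of the same type which equals $D_0$ on $S^n$.

We often work in the Euclidean chart $x\mapsto(1,x,-\lv x\rv^2/2)$.
There a vector field $X$ acts on $\mE[w]$ by
\begin{equation*}
 L_Xu=L_X^wu:=X\cdot\nabla u-\frac wn(\Div X)u,
\end{equation*}
and $[L_X,L_Y]=L_{[X,Y]}$.
The Lie algebra $\kg$ of $G$ is spanned by the translations, the rotations, the dilation $E:=x\cdot\nabla$, and the fields
\begin{equation*}
 Z_v:=2(v\cdot x)E-\lv x\rv^2\partial_v,\qquad v\in\bR^n.
\end{equation*}
Flat operators are precisely the $O(n)$-invariant, constant coefficient operators, homogeneous of order $2k$, which intertwine the actions of the $Z_v$.
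Set $m:=n/2+w$.
Direct computation for $a=1$, followed by induction, gives
\begin{equation}
 \label{eqn:delta}
 \Delta^aL^w_{Z_v}=L^{w-2a}_{Z_v}\Delta^a-4a(m-a)\partial_v\Delta^{a-1}.
\end{equation}
In particular, if $m\in\bN$, then $\Delta^m\colon\mE[w]\to\mE[-n-w]$ is a flat operator.

The next lemma is known~\cite{OR,Clerc}, but we include a proof because the degenerate values of $m$ are the ones that matter below.
We regard $a_\alpha$ in~\eqref{eqn:or} as a rational function of $m$.
It is regular at $m=(n+4k)/6$.
Indeed, $2m>k$, so at most one factor of the numerator has a pole, and in that case so does $\Gamma(m-k)$.

\begin{lemma}
 \label{lem:rank-three}
 The space $\mS_{3,k}$ is one-dimensional and spanned by $D_{2k}$.
\end{lemma}

\begin{proof}
 The $O(n)$-invariant polynomials on $\{\xi_1+\xi_2+\xi_3=0\}\subset(\bR^n)^3$ are freely generated by the $\lv\xi_i\rv^2$.
 Hence the Dirichlet form of a flat operator is uniquely written as $\sum_{\lv\alpha\rv=k}c_\alpha\int\prod_i\Delta^{\alpha_i}u_i$.
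 Apply~\eqref{eqn:delta}.
 The terms containing $L_{Z_v}$ combine to a divergence, because the weights of the $\Delta^{\alpha_i}u_i$ sum to $-n$.
 The only relation among the $v\cdot\xi_i$ with invariant coefficients is that their sum vanishes.
 Therefore the form is invariant if and only if
 \begin{equation}
  \label{eqn:recursion}
  (\beta_i+1)(m-\beta_i-1)c_{\beta+e_i}\quad\text{is independent of $i$ whenever $\lv\beta\rv=k-1$.}
 \end{equation}
 The $a_\alpha$ are a symmetric solution with $a_{(k,0,0)}=1$.
 Suppose that $c$ is a symmetric solution with $c_{(k,0,0)}=0$.
 Induction on $\alpha_2+\alpha_3$ using~\eqref{eqn:recursion} shows that $c_\alpha=0$ whenever $\alpha_2,\alpha_3<m$.
 Since $2m>k$, every $\alpha$ has this form after a permutation.
 Thus $c=0$.
\end{proof}

\section{Formal self-adjointness of tangential operators}
\label{sec:descent}

Case and Yan~\cite{CY} realized the Dirichlet form as the logarithmic term of an integral over a Poincar\'e space.
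We use the ambient version of their idea.
The new point is to put the singular factor $Q^{-1}$ into one of the arguments, which removes the need to compute.

\begin{proof}[Proof of \cref{thm:descent}]
 Since $\cD$ is formally self-adjoint, it is symmetric.
 Hence~\eqref{eqn:commutator} holds in each argument, and $\cD$ induces a symmetric operator $D$ on $\mE[w]^{\otimes(r-1)}$.
 It remains to interchange $u_1$ and $u_2$ in its Dirichlet form.

 Let $u_1,\dotsc,u_r\in C^\infty(M)$ have compact support.
 Set $\cu_i:=t^wu_i$ and
 \begin{equation*}
  \mA\cv:=\cD(\cv\otimes\cu_3\otimes\dotsm\otimes\cu_r).
 \end{equation*}
 The linear operator $\mA$ is formally self-adjoint on $\cmG$.
 Integration by parts gives
 \begin{equation*}
  \cv_1\mA\cv_2-\cv_2\mA\cv_1=\Div_{\cg}Y,
 \end{equation*}
 where $Y$ is a linear combination of partial contractions of covariant derivatives of $\cv_1,\cv_2,\cu_3,\dotsc,\cu_r$ and the curvature of $\cg$.
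 On $\{\rho\neq0\}$ take $\cv_1=Q^{-1}\cu_1$ and $\cv_2=\cu_2$.
 Then $\cv_1$ has homogeneity $w-2$ and~\eqref{eqn:commutator} is local, so $\mA\cv_1=Q^{-1}\mA\cu_1$.
 Therefore
 \begin{equation}
  \label{eqn:green}
  Q^{-1}(\cu_1\mA\cu_2-\cu_2\mA\cu_1)=\Div_{\cg}Y.
 \end{equation}
 Both sides have homogeneity $-n-2$, and $Y=t^{-n-2}(Y^0t\partial_t+Y^\infty\partial_\rho+Y^i\partial_i)$.
 The coefficients depend only on $(x,\rho)$, have compact support in $x$, and become smooth after multiplication by a power of $\rho$.
 Since $\dvol_{\cg}=t^{n+1}\,dt\,d\rho\dvol_{g_\rho}$, the $\partial_t$-component of $Y$ is divergence-free.
 Integrating~\eqref{eqn:green} over $M$ at $t=1$ yields
 \begin{equation*}
  \frac1{2\rho}\int_M(\cu_1\mA\cu_2-\cu_2\mA\cu_1)\dvol_{g_\rho}=\frac{d}{d\rho}\int_MY^\infty\dvol_{g_\rho}.
 \end{equation*}
 The derivative of a formal Laurent series has no $\rho^{-1}$ term.
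 Hence the integral on the left vanishes at $\rho=0$, as required.
\end{proof}

\section{Curved analogues}
\label{sec:existence}

In this section $D_0$ is any flat operator of type~\eqref{eqn:type}.

\subsection{The ambient exponential map}
We first show that the exponential map respects both the cone and the dilations.

\begin{lemma}
 \label{lem:exp}
 Let $\cg$ be of the form~\eqref{eqn:normal} and let $z\in\cmG$.
 If $\xi\in T_z\cmG$ is small, then
 \begin{equation*}
  Q(\exp_z\xi)=\cg(T_z+\xi,T_z+\xi)\quad\text{and}\quad d(\exp_z)_\xi(T_z+\xi)=T_{\exp_z\xi}.
 \end{equation*}
\end{lemma}

\begin{proof}
 Set $\gamma(s):=\exp_z(s\xi)$.
 Since $\cnabla T=\Id$, the field $Y:=T-s\gamma'$ is parallel along $\gamma$, and $Y(0)=T_z$.
 Thus $T_{\gamma(1)}=Y(1)+\gamma'(1)$ is the parallel translate of $T_z+\xi$, which gives the first identity.
 The equation $\cnabla T=\Id$ also implies that $T$ annihilates the curvature $\cR$.
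 Hence $\cR(Y,\gamma')\gamma'=0$, and so $sY$ is a Jacobi field.
 It follows that $d(\exp_z)_\xi T_z=Y(1)$.
 Adding $d(\exp_z)_\xi\xi=\gamma'(1)$ gives the second identity.
\end{proof}

\begin{proposition}
 \label{prop:ambient}
 If $n$ is odd or $k\leq n/2$, then $D_0$ has a curved analogue.
\end{proposition}

\begin{proof}
 Let $\cg$ be any metric of the form~\eqref{eqn:normal} and let $z\in\mG$.
 A \emph{frame} at $z$ is a linear isometry $e\colon V\to T_z\cmG$ with $e(z_0)=T_z$.
 For $y$ near $z_0$, set
 \begin{equation*}
  \psi_e(y):=\exp_z\bigl(e(y-z_0)\bigr).
 \end{equation*}
 By \cref{lem:exp}, the local diffeomorphism $\psi_e$ takes $\mC$ to $\mG$ and the Euler field of $V$ to $T$.
 So if $u\in\mE[w]$, then $\psi_e^\ast u$ is the germ at $z_0$ of a density of weight $w$ on $S^n$.
 Define
 \begin{equation*}
  D^{\cg}(u_1\otimes\dotsm\otimes u_j)(z):=D_0(\psi_e^\ast u_1\otimes\dotsm\otimes\psi_e^\ast u_j)(z_0).
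 \end{equation*}

 Let $p\in P$, with $pz_0=\lambda z_0$.
 Then $e':=\lambda^{-1}d\delta_\lambda\circ e\circ p$ is a frame at $\delta_\lambda z$, and every frame at $\delta_\lambda z$ arises this way.
 Since $\delta_\lambda$ is a homothety, $\psi_{e'}(y)=\delta_\lambda\psi_e(\lambda^{-1}py)$.
 By homogeneity, $\psi_{e'}^\ast u=p^\ast\psi_e^\ast u$.
 The equivariance of $D_0$ now shows that $D^{\cg}$ is independent of the frame and takes values in $\mE[w']$.
 By construction, $D^{\cg}$ is unchanged if $\cg$ is pulled back by a diffeomorphism as in~(A2).
 For the ambient space $V$ of the sphere, $\psi_e\in G$, and so $D^{\cg}=D_0$.

 We next determine how $D^{\cg}$ depends on $g_\rho$.
 Take $z=(1,x,0)$, take the frame formed by $\partial_t$, $\partial_\rho$, and a $g$-orthonormal basis of $T_xM$, and extend $u_i\in C^\infty(M)$ by $\cu_i:=t^{w_i}u_i$.
 The Taylor coefficients of $\psi_e^\ast\cu_i$ are the symmetrized covariant derivatives of $\cu_i$ at $z$.
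 In normal coordinates for $g$, these are universal polynomials in the jets of $g_\rho$ and $u_i$.
 The value of $D^{\cg}$ is independent of the orthonormal basis.
 By Weyl's invariant theory, it is a universal linear combination of complete contractions of covariant derivatives of the $u_i$, the curvature of $g$, and the tensors $g^{(a)}$, $a\geq1$.

 Give weight $1$ to each covariant derivative, weight $2$ to the curvature, and weight $2a$ to $g^{(a)}$.
 For a constant $c>0$, the substitution $(t,\rho)\mapsto(ct,c^{-2}\rho)$ preserves the form~\eqref{eqn:normal} and replaces $g^{(a)}$ by $c^{2-2a}g^{(a)}$.
 Hence only contractions of total weight $2k$ occur.
 In particular, if $n$ is even and $k\leq n/2$, then the only contraction that can involve some $g^{(a)}$ with $a\geq n/2$ is $u_1\dotsm u_j\tr_gg^{(n/2)}$.

 Now let $\cg$ be a straight and normal ambient metric.
 By~(A1), $D^{\cg}$ is a natural operator depending only on $g$.
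 By~(A2), it is conformally invariant.
\end{proof}

\subsection{Tractors}
We use the following facts~\cite{BEG,GP}.
Every conformal manifold of dimension $n\geq3$ carries a canonical principal $P$-bundle, to which the density bundles and the standard tractor bundle $\mT$, with fiber $V\cong V^\ast$, are associated.
For every $a$ and $w$ there is a natural conformally invariant operator
\begin{equation*}
 \bD\colon\Gamma(\mT^{\otimes a}[w])\to\Gamma(\mT^{\otimes(a+1)}[w-1]).
\end{equation*}
On $S^n$, sections of $\mT^{\otimes a}[w]$ are $V^{\otimes a}$-valued functions on $\mC$ of homogeneity $w$, and $\bD_Au$ is the restriction to $\mC$ of $\bigl((n+2w-2)\partial_A-y_A\cDelta\bigr)\cu$ for any homogeneous extension $\cu$.
Consequently, if $\cDelta\cu$ vanishes to infinite order along $\mC$, then
\begin{equation}
 \label{eqn:tractor}
 \bD^Nu=\Bigl(\prod_{i=1}^N(n+2w-2i)\Bigr)\,\partial^N\cu\big|_{\mC}.
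\end{equation}
Such an extension exists if $n/2+w\notin\bN$, by~\cite[Proposition~2.2]{GJMS}.

\begin{proposition}
 \label{prop:tractor}
 If $n$ is even and none of $w_1,\dotsc,w_j$ is an integer, then $D_0$ has a curved analogue.
\end{proposition}

\begin{proof}
 Set $N:=2k$.
 If $U$ is homogeneous of degree $w_i$ near $z_0\in V$, then Euler's relation gives $\iota_{z_0}\partial^{a+1}U(z_0)=(w_i-a)\partial^aU(z_0)$.
 Since $w_i$ is not an integer, $\partial^NU(z_0)$ determines the $N$-jet of $U$.
 The space of such jets has dimension $\binom{n+1+N}{N}=\dim\Sym^NV^\ast$, so every symmetric tensor occurs.
 Hence there is a unique multilinear form $\Phi$ on $(\Sym^NV^\ast)^j$ such that
 \begin{equation*}
  D_0\bigl(U_1|_{\mC}\otimes\dotsm\otimes U_j|_{\mC}\bigr)(z_0)=\Phi\bigl(\partial^NU_1(z_0),\dotsc,\partial^NU_j(z_0)\bigr)
 \end{equation*}
 for all $U_i$ of homogeneity $w_i$.
 By uniqueness, the equivariance of $D_0$ implies that $\Phi$ is $P$-equivariant once the $i$-th argument is given weight $w_i-N$ and the value is given weight $w'$.
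 Thus on every conformal manifold $\Phi$ defines a multilinear bundle map from the bundles $\Sym^N\mT[w_i-N]$ to the densities of weight $w'$.

 The constants $c_i:=\prod_{l=1}^N(n+2w_i-2l)$ are nonzero.
 Set
 \begin{equation*}
  D(u_1\otimes\dotsm\otimes u_j):=\Phi\bigl(c_1^{-1}\Sym\bD^Nu_1,\dotsc,c_j^{-1}\Sym\bD^Nu_j\bigr).
 \end{equation*}
 This operator is conformally invariant.
 It is natural because $\bD$ is natural and $\Phi$ is $O(n)$-invariant.
 On $S^n$ it equals $D_0$ by~\eqref{eqn:tractor}.
\end{proof}

\begin{remark}
 For the Ovsienko--Redou operator there is a simple formula.
 Suppose that $m=(n+4k)/6\notin\bN$.
 On formally harmonic extensions in $V$, the ambient version of~\eqref{eqn:or} reduces to $\cDelta^k(\cu\cv)=2^k\langle\partial^k\cu,\partial^k\cv\rangle$.
 By~\eqref{eqn:tractor},
 \begin{equation*}
  \frac{1}{3\cdot2^k\prod_{i=1}^k(m-i)^2}\sum_{\text{cyclic}}\int_Mu_1\langle\bD^ku_2,\bD^ku_3\rangle\dvol_g
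 \end{equation*}
 is the Dirichlet form of a formally self-adjoint curved analogue of $D_{2k}$.
\end{remark}

\section{The obstruction}
\label{sec:obstruction}

In this section $n\geq4$ is even and $w=(2k-n)/r$ is a positive integer.
We work in the Euclidean chart, with metric $g_0$, and set $m:=n/2+w$.

Let $F\subset\mE[w]$ be the space of restrictions to $\mC$ of the harmonic polynomials of degree $w$ on $V$.
It is an absolutely irreducible $G$-module, isomorphic to the trace-free part of $\Sym^wV^\ast$, and it has a nondegenerate invariant symmetric bilinear form $\langle\cdot,\cdot\rangle$.
In the chart, the elements of $F$ are polynomials of degree at most $2w$.
In particular, $\Delta^mF=0$.

We write $L_X^{(i)}$ for $L_X$ acting on the $i$-th factor of a tensor product.
The Dirichlet form $\kD_0$ of $D_0\in\mS_{r,k}$ is defined, and symmetric, as soon as one of its arguments has compact support.

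The first lemma also follows from the classification of invariant linear operators~\cite{BC}, but a direct proof is short.

\begin{lemma}
 \label{lem:no-operator}
 Let $\mA$ be an $O(n)$-equivariant linear differential operator from vector fields to trace-free symmetric two-tensors on $\bR^n$.
 Suppose that
 \begin{equation}
  \label{eqn:equivariant}
  \mA[Z,X]=\Bigl(\mL_Z+\frac{n-2}{n}\Div Z\Bigr)\mA X
 \end{equation}
 for all $Z\in\kg$ and all $X$.
 Then $\mA=0$.
\end{lemma}

\begin{proof}
 By translation invariance, it suffices to show that $(\mA X)(0)=0$ when $X$ is a homogeneous polynomial of some degree $d$.
 Taking $Z=E$ gives $(d-1)(\mA X)(0)=n(\mA X)(0)$, so we may assume that $d=n+1$.
 The $O(n)$-equivariant maps from trace-free symmetric matrices $H$ to vector fields of this degree are spanned by $\lv x\rv^nHx$ and $\lv x\rv^{n-2}H(x,x)x$.
 By complete reducibility, it suffices to treat these fields.
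 After complexifying, we may take $H=v\otimes v$ with $v\cdot v=0$, since such matrices span.
 The two fields are then
 \begin{equation*}
  X_1=\lv x\rv^n(v\cdot x)\partial_v\quad\text{and}\quad X_2=\lv x\rv^{n-2}(v\cdot x)^2E.
 \end{equation*}
 We have $Z_v\lv x\rv^2=2(v\cdot x)\lv x\rv^2$, $Z_v(v\cdot x)=2(v\cdot x)^2$, $[Z_v,\partial_v]=0$, and $[Z_v,E]=-Z_v$.
 Hence
 \begin{equation*}
  \bigl[Z_v,\lv x\rv^n\partial_v\bigr]=nX_1,\qquad\bigl[Z_v,\lv x\rv^{n-2}(v\cdot x)E\bigr]=X_1+(n-2)X_2.
 \end{equation*}
 Since $Z_v$ vanishes to second order at $0$, Equation~\eqref{eqn:equivariant} gives $(\mA[Z_v,X])(0)=0$ for all $X$.
 As $n>2$, we conclude that $(\mA X_1)(0)=(\mA X_2)(0)=0$.
\end{proof}

This yields a necessary condition for the existence of a curved analogue.

\begin{proposition}
 \label{prop:obstruction}
 Suppose that $D_0\in\mS_{r,k}$ has a curved analogue.
 Then
 \begin{equation*}
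  \kD_0\bigl(L_X^{(1)}L_X^{(2)}\tau\bigr)=0
 \end{equation*}
 for every symmetric $G$-invariant $\tau\in F^{\otimes r}$ and every compactly supported vector field $X$ on $\bR^n$.
\end{proposition}

\begin{proof}
 Let $\kD^g$ be the Dirichlet form of the curved analogue.
 Integration by parts gives a constant coefficient polydifferential operator $S$, with values in trace-free symmetric two-tensors, such that
 \begin{equation*}
  \frac{d}{ds}\Big|_{s=0}\kD^{g_0+sh}(\sigma)=\int_{\bR^n}\langle h,S(\sigma)\rangle\,dx
 \end{equation*}
 for all trace-free $h$ and all $\sigma\in C_c^\infty(\bR^n)^{\otimes r}$.
 Let $\varphi$ be a diffeomorphism with absolute Jacobian $J$.
 By naturality and conformal invariance, $\kD^g(u_1\otimes\dotsm\otimes u_r)$ is unchanged by the substitution
 \begin{equation*}
  g\mapsto J^{-2/n}\varphi^\ast g,\qquad u_i\mapsto J^{-w/n}\varphi^\ast u_i.
 \end{equation*}
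 If $\varphi$ is conformal, then this fixes $g_0$, and so it replaces $S(\sigma)$ by $J^{1-2/n}\varphi^\ast S(\sigma)$.
 Thus $S$ is $O(n)$-equivariant, and taking $\varphi$ to be the local flow of $Z\in\kg$ gives
 \begin{equation}
  \label{eqn:S-equivariant}
  \sum_{i=1}^rS\bigl(L_Z^{(i)}\sigma\bigr)=\Bigl(\mL_Z+\frac{n-2}{n}\Div Z\Bigr)S(\sigma).
 \end{equation}
 Taking instead the flow of a compactly supported $X$ gives
 \begin{equation}
  \label{eqn:ward}
  \sum_{i=1}^r\kD_0\bigl(L_X^{(i)}\sigma\bigr)=-\int_{\bR^n}\Bigl\langle\mL_Xg_0-\frac2n(\Div X)g_0,S(\sigma)\Bigr\rangle\,dx.
 \end{equation}
 By locality, both identities hold for all $\sigma\in C^\infty(\bR^n)^{\otimes r}$.

 Define $\mA X:=S\bigl(L_X^{(1)}\tau\bigr)$.
 Since $\tau$ is invariant, $\sum_iL_Z^{(i)}L_X^{(1)}\tau=L^{(1)}_{[Z,X]}\tau$ for $Z\in\kg$.
 By~\eqref{eqn:S-equivariant}, $\mA$ satisfies the hypotheses of \cref{lem:no-operator}, and hence vanishes.
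 Now take $\sigma=L_X^{(1)}\tau$ in~\eqref{eqn:ward}.
 The symmetry of $\kD_0$ and $\tau$ yields
 \begin{equation*}
  \kD_0\bigl(L_X^{(1)}L_X^{(1)}\tau\bigr)+(r-1)\kD_0\bigl(L_X^{(1)}L_X^{(2)}\tau\bigr)=0.
 \end{equation*}

 To see that the first term vanishes, we show that $D_0(F^{\otimes(r-1)})=0$.
 This is a finite-dimensional, $\kg$-invariant space of polynomials of weight $w'=-n-w$.
 If it is nonzero, let $p$ be an element of maximal degree $d$, with leading part $p_d$.
 The part of $\sum_ix^iL^{w'}_{Z_{e_i}}p$ of degree $d+2$ is $(d-2w')\lv x\rv^2p_d\neq0$.
 Hence some $L^{w'}_{Z_{e_i}}p$ has degree $d+1$, a contradiction.
\end{proof}

We now construct operators which violate this condition.
The computation rests on the following fact.

\begin{lemma}
 \label{lem:nonzero}
 Let $\{f_a\}$ and $\{f^a\}$ be dual bases of $F$.
 If $X$ is a nonzero, compactly supported, divergence-free vector field, then
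 \begin{equation*}
  \sum_a\int_{\bR^n}(\Delta^mL_Xf_a)(L_Xf^a)\,dx\neq0.
 \end{equation*}
\end{lemma}

\begin{proof}
 The nonzero polynomial $\sum_af_a(y)f^a(x)$ is invariant under Euclidean motions and is homogeneous of degree $2w$.
 Thus it equals $\kappa\lv y-x\rv^{2w}$ for some $\kappa\neq0$.
 Set
 \begin{equation*}
  K_{ij}(z):=\partial_i\partial_j\lv z\rv^{2w}=2w\lv z\rv^{2w-2}\delta_{ij}+4w(w-1)\lv z\rv^{2w-4}z_iz_j.
 \end{equation*}
 Since $L_Xf=X\cdot\nabla f$, the sum in question equals
 \begin{equation*}
  -\kappa\int_{\bR^n}X^j(x)\,\Delta_z^m\bigl(K_{ij}(z)X^i(x+z)\bigr)\big|_{z=0}\,dx.
 \end{equation*}
 We have $\Delta_z^m\bigl(K_{ij}(z)e^{\sqrt{-1}\xi\cdot z}\bigr)|_{z=0}=(-1)^{m+w-1}K_{ij}(\partial_\xi)\lv\xi\rv^{2m}$.
 By Plancherel's theorem, the sum is therefore a nonzero multiple of
 \begin{equation*}
  \int_{\bR^n}\bigl(K_{ij}(\partial_\xi)\lv\xi\rv^{2m}\bigr)\widehat X^i\overline{\widehat X^j}\,d\xi.
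 \end{equation*}
 If $p\geq1$, then $\Delta\lv\xi\rv^{2p}$ is a positive multiple of $\lv\xi\rv^{2p-2}$.
 Moreover, since $\xi\cdot\widehat X=0$,
 \begin{equation*}
  \bigl(\partial_i\partial_j\lv\xi\rv^{2p}\bigr)\widehat X^i\overline{\widehat X^j}=2p\lv\xi\rv^{2p-2}\lv\widehat X\rv^2.
 \end{equation*}
 Hence the integrand is a positive multiple of $\lv\xi\rv^{n+2}\lv\widehat X\rv^2$.
\end{proof}

Let $\beta$ be a symmetric $G$-invariant $r$-linear form on $F$.
Define $b\colon F^{\otimes(r-1)}\to F$ by $\langle f_1,b(f_2,\dotsc,f_r)\rangle=\beta(f_1,\dotsc,f_r)$.
For $u\in\mE[w]$, the trace-free symmetric part of $\bD^wu$ is an $F$-valued function on $S^n$.
By~\eqref{eqn:tractor}, it has a constant multiple $Iu$ such that $If$ is the constant function $f$ for every $f\in F$.
Then
\begin{equation*}
 B(u_2,\dotsc,u_r)(x):=\bigl[b\bigl(Iu_2(x),\dotsc,Iu_r(x)\bigr)\bigr](x)
\end{equation*}
defines a symmetric flat operator $\mE[w]^{\otimes(r-1)}\to\mE[w]$ which restricts to $b$ on $F^{\otimes(r-1)}$.
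Since $\Delta^m\colon\mE[w]\to\mE[-n-w]$ is also a flat operator,
\begin{equation*}
 \kD_\beta(u_1\otimes\dotsm\otimes u_r):=\sum_{i=1}^r\int_{\bR^n}(\Delta^mu_i)\,B(u_1,\dotsc,u_{i-1},u_{i+1},\dotsc,u_r)\,dx
\end{equation*}
is the Dirichlet form of an element $D_\beta\in\mS_{r,k}$.

\begin{proposition}
 \label{prop:examples}
 If $\beta\neq0$, then $D_\beta$ has no curved analogue.
\end{proposition}

\begin{proof}
 By complete reducibility, there is a symmetric invariant $\tau\in F^{\otimes r}$ with $\beta(\tau)\neq0$.
 Write $\tau=\sum h_1\otimes\dotsm\otimes h_r$, suppressing the summation index.
 For a vector field $X$ and $f\in F$, set
 \begin{equation*}
  C(X)f:=\sum\langle f,h_1\rangle B(L_Xh_2,h_3,\dotsc,h_r).
 \end{equation*}
 We claim that
 \begin{equation}
  \label{eqn:C}
  C(X)f=cL_Xf,\qquad c:=\frac{\beta(\tau)}{(r-1)\dim F}.
 \end{equation}

 First suppose that $X\in\kg$.
 The symmetry of $\tau$ and the equivariance of $B$ give
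 \begin{equation*}
  C(X)f=\frac1{r-1}L_X\sum\langle f,h_1\rangle b(h_2,\dotsc,h_r).
 \end{equation*}
 The sum defines an equivariant endomorphism of $F$ with trace $\beta(\tau)$, so~\eqref{eqn:C} follows from Schur's lemma.

 In general, $R(X,f):=C(X)f-cL_Xf$ is equivariant under Euclidean motions and dilations, and is a differential operator in $X$.
 It suffices to show that $R(X,f)(0)=0$ when $X$ and $f\in F$ are homogeneous polynomials, of degrees $d$ and $d'$.
 Dilation invariance gives $(d+d'-1)R(X,f)(0)=0$.
 If $d=0$, then $X\in\kg$.
 If $d=1$ and $f$ is constant, then $O(n)$-invariance makes $R(X,f)(0)$ a fixed multiple of $f\Div X$, and this multiple is zero because $E\in\kg$.
 This proves~\eqref{eqn:C}.

 Since $\Delta^mF=0$, only the terms $i=1,2$ contribute to $\kD_\beta\bigl(L_X^{(1)}L_X^{(2)}\tau\bigr)$, and they are equal.
 Writing $h_1=\sum_a\langle f^a,h_1\rangle f_a$ and using~\eqref{eqn:C}, we obtain
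 \begin{equation*}
  \kD_\beta\bigl(L_X^{(1)}L_X^{(2)}\tau\bigr)=2c\sum_a\int_{\bR^n}(\Delta^mL_Xf_a)(L_Xf^a)\,dx.
 \end{equation*}
 The conclusion follows from \cref{lem:nonzero} and \cref{prop:obstruction}.
\end{proof}

We can now prove the first two theorems, with $n$ and $w$ once again arbitrary.

\begin{proof}[Proof of \cref{thm:all-ranks}]
 (i) Let $D_0\in\mS_{r,k}$.
 If $n$ is odd or $w\leq0$, then $D_0$ has a curved analogue by \cref{prop:ambient}.
 Otherwise $n$ is even and $w$ is not an integer, and \cref{prop:tractor} applies.
 Average the Dirichlet form of the curved analogue over $\kS_r$.
 After integration by parts, the result is the Dirichlet form of a natural, conformally invariant, formally self-adjoint operator.
 This operator equals $D_0$ on $S^n$ because $\kD_0$ is symmetric.

 (ii) By \cref{prop:examples}, it suffices to find a nonzero invariant polynomial of degree $r$ on $F$.
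 If $r$ is even, take $\langle f,f\rangle^{r/2}$.
 If $r$ is odd, then $w$ is even, because $rw=2k-n$.
 Contracting $w/2$ indices between each pair of arguments gives a symmetric invariant trilinear form $\gamma$ on $F$.
 It is nonzero, since its value on the $w$-th powers of null vectors $y_1,y_2,y_3$ is $(\langle y_1,y_2\rangle\langle y_2,y_3\rangle\langle y_3,y_1\rangle)^{w/2}$.
 Take $\gamma(f,f,f)\langle f,f\rangle^{(r-3)/2}$.
\end{proof}

\begin{proof}[Proof of \cref{thm:or}]
 If $n$ is even, then $(2k-n)/3$ is a positive integer if and only if $k-n/2$ is a positive multiple of three.
 Combine \cref{thm:all-ranks} with \cref{lem:rank-three}.
\end{proof}

\begin{remark}
 \label{rk:codimension}
 The map $\beta\mapsto D_\beta$ is linear.
 Hence, in case (ii) of \cref{thm:all-ranks}, the elements of $\mS_{r,k}$ that have curved analogues form a subspace of codimension at least $\dim(\Sym^rF^\ast)^G$.
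 We do not know the exact codimension when $r\geq4$.
\end{remark}

\section{Operators on the sphere}
\label{sec:count}

In this section $r\geq3$ and $n>2k$.
Thus $w=(2k-n)/r<0$ and $m=n/2+w>k$.
We compute $\mS_{r,k}$ from an Euler characteristic.
Case and Cieslak~\cite{CC} used an Euler characteristic to count their family, and Henning, Lu, Melia, and Murayama~\cite{HLMM} used characters and cohomology to count operators in effective field theory.

Write $\kg=\kg_-\oplus\mathfrak l\oplus\kg_+$, where $\kg_-$ consists of the translations, $\kg_+$ consists of the $Z_v$, and $\mathfrak l$ is the Lie algebra of $L:=O(n)\times\bR_+$.
Let $\mM=\bR[\xi]$ be the $\kg$-module of functionals $u\mapsto p(\partial)u(0)$ on $\mE[w]$, with the dual action, graded by the degree of $p$.
Set $A:=\mM^{\otimes r}=\bR[\xi_1,\dotsc,\xi_r]$.
Then $\kg_-$ acts on $A$ by multiplication by the components of $-\sum\xi_i$, the dilation acts on $A_d$ by $rw-d$, and $\kg_+$ lowers degrees by one.

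\begin{lemma}
 \label{lem:cofree}
 In degrees at most $2k$, the graded $\kg_+$-module $\mM$ is isomorphic to the polynomials on $\kg_+$, acted on by directional derivatives.
\end{lemma}

\begin{proof}
 Send $p\in\mM$ to the polynomial whose value at $Z\in\kg_+$ is the degree zero part of $\exp(Z)p$.
 This map is graded and equivariant.
 By induction on the degree and a dimension count, it suffices to show that $\kg_+$ annihilates no nonzero element of degree $d\in\{1,\dotsc,2k\}$.

 The annihilated elements of degree $d$ form an $O(n)$-submodule.
 If it is nonzero, then its complexification contains a functional $u\mapsto\partial_v^l\Delta^ju(0)$ with $l+2j=d$ and $v\in\bC^n\setminus\{0\}$ null.
 Using~\eqref{eqn:delta} and restricting to the line spanned by $v$, we find that
 \begin{multline*}
  \partial_v^l\Delta^j(L_{Z_{v'}}u)(0)=2l(l-1+2j-w)(v\cdot v')\partial_v^{l-1}\Delta^ju(0)\\
  -4j(m-j)\partial_{v'}\partial_v^l\Delta^{j-1}u(0).
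 \end{multline*}
 This must vanish for all $u$ and $v'$.
 Taking $v'=v$ gives $j=0$, since $m>k$.
 Taking $v'=\overline v$ then gives $l=0$, since $w<0$.
 This contradicts $d\geq1$.
\end{proof}

\begin{proof}[Proof of \cref{thm:count}]
 Let $\mathcal F$ be the space of Dirichlet forms of all flat operators of type~\eqref{eqn:weight}, so that $\mS_{r,k}\cong\mathcal F^{\kS_r}$.
 We show that $\mathcal F\cong\Sym^kW_r$ as $\kS_r$-modules.

 Regard $p\in A$ as a constant coefficient multilinear differential expression.
 Then $\int p(u)$ vanishes identically if and only if $p\in\kg_-A$.
 Let $p\in A_{2k}$ be $O(n)$-invariant.
 Expanding $Z_v$ about an arbitrary point and using $2k-rw=n$ gives
 \begin{equation*}
  \sum_ip\bigl(L_{Z_v}^{(i)}u\bigr)=\Div\bigl(p(u)Z_v\bigr)-(Z_vp)(u).
 \end{equation*}
 Hence $\mathcal F$ consists of the classes $[p]\in(A/\kg_-A)_{2k}^{O(n)}$ with $\kg_+p\subset\kg_-A$.

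 Consider the relative Lie algebra cochain complex of $(\kg,L)$ with coefficients in $A\otimes\det$, where $\det$ is the sign character of $O(n)$.
 Since $[\kg_-\oplus\kg_+,\kg_-\oplus\kg_+]\subset\mathfrak l$, it is the total complex of the double complex
 \begin{equation*}
  C^{a,b}:=\Hom_L(\Lambda^a\kg_-\otimes\Lambda^b\kg_+,A\otimes\det)\cong\bigl(A_{2k-n+a-b}\otimes\Lambda^{n-a}\bR^n\otimes\Lambda^b\bR^n\bigr)^{O(n)},
 \end{equation*}
 whose differentials $d_-$ and $d_+$ are the Koszul differentials of $\kg_-$ and $\kg_+$.
 These spaces are finite-dimensional, and everything commutes with $\kS_r$.

 The components of $\sum\xi_i$ form a regular sequence, so the cohomology of $d_-$ is concentrated in $a=n$, where it is computed by $A/\kg_-A$.
 Hence the total cohomology vanishes in degrees less than $n$ and equals $\mathcal F$ in degree $n$.
 On the other hand, only the $A_d$ with $d\leq2k$ occur in the complex.
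 By \cref{lem:cofree}, $d_+$ is the exterior derivative of polynomial forms on $(\kg_+)^r$ in the diagonal directions.
 By the Poincar\'e lemma, its cohomology is concentrated in $b=0$.
 Hence the total cohomology vanishes in degrees greater than $n$.

 Let $\pi\in\kS_r$, and let $\chi(\pi)$ be its number of fixed points.
 The Hopf trace formula shows that the trace of $\pi$ on $\mathcal F$ is the coefficient of $q^{2k}$ in
 \begin{equation}
  \label{eqn:molien}
  \int_{O(n)}\frac{\det(1-qR)^2}{\det(1-q\,\pi\otimes R)}\,dR=\int_{O(n)}\exp\Bigl(\sum_{j\geq1}\frac{p_j}{j}\tr R^j\Bigr)dR,
 \end{equation}
 where $p_j:=q^j(\chi(\pi^j)-2)$ and $dR$ is the Haar probability measure.
 Now regard the $p_j$ as the power sums in the ring of symmetric functions.
 By Cauchy's identity and the description of the $O(n)$-invariants in polynomial $GL_n$-modules, the right-hand side of~\eqref{eqn:molien} is the sum of the Schur functions $s_{2\lambda}$ over all partitions $\lambda$ with at most $n$ parts~\cite[Section~VII.3]{Macdonald}.
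 Since $n\geq k$, the restriction on $\lambda$ is vacuous in degree $2k$.
 Without it, the sum is $\exp\sum_j(p_j^2+p_{2j})/(2j)$, by~\cite[Section~I.5, Example~5]{Macdonald}.
 For our values of $p_j$,
 \begin{equation*}
  \frac{p_j^2+p_{2j}}{2}=q^{2j}\Bigl(\frac{\chi(\pi^j)^2+\chi(\pi^{2j})}{2}-2\chi(\pi^j)+1\Bigr)=q^{2j}\tr\bigl(\pi^j|_{W_r}\bigr).
 \end{equation*}
 The last equality holds because the map sending a symmetric matrix to its diagonal and its row sums is onto $\bR^r\oplus\bR^r$ when $r\geq3$.
 Therefore the trace of $\pi$ on $\mathcal F$ is the coefficient of $q^{2k}$ in $\det(1-q^2\pi|_{W_r})^{-1}$, which is its trace on $\Sym^kW_r$.

 Finally, $W_4$ consists of the symmetric matrices with zero diagonal for which $x_{12}=x_{34}$, $x_{13}=x_{24}$, and $x_{14}=x_{23}$.
 The group $\kS_4$ induces all permutations of these three coordinates.
 Thus $(\Sym^kW_4)^{\kS_4}$ is the space of symmetric polynomials of degree $k$ in three variables.
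\end{proof}

\end{document}
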